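\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\ti}{\widetilde}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\lep}{\lessapprox}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\case}[1]{\medskip\noindent\textbf{\underline{#1}}\par\nopagebreak\smallskip}

\title[Quadratic Schr\"odinger equation on the sphere]{Sharp local well-posedness for a quadratic Schr\"odinger equation on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

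\begin{document}

\begin{abstract}
We determine the Sobolev threshold for the equation $i\p_tu+\Delta u=\bar u^2$ on the round sphere $\Sp$. The initial value problem is locally well-posed in $H^s(\Sp)$ for $s>-\frac{13}{18}$, and its flow map is discontinuous at the origin for $s<-\frac{13}{18}$. The range of well-posedness goes beyond the range $s>-\frac23$ obtained by Liu on the flat torus. The proof is a contraction argument in a modified $X^{s,b}$ space whose norm measures the distance to the reflected characteristic parabola. It uses an estimate for products of spherical harmonics which gains $\frac16$ of a derivative when the three degrees are comparable and form a nearly right triangle. Ill-posedness comes from the optimality of this gain. The case $s=-\frac{13}{18}$ is left open.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the initial value problem for the quadratic nonlinear Schr\"odinger equation
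\begin{equation}\label{NLS}
\left\{\begin{aligned}
&i\p_tu+\Delta u=\bar u^2,\qquad (t,x)\in[-T,T]\times Z,\\
&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
where $u$ is complex-valued and $Z$ is the round sphere $\Sp$. Our purpose is to find the Sobolev regularity at which \eqref{NLS} ceases to be well-posed.

Through the term $\bar u^2$, two free waves with eigenvalues $\la,\la'$ force a third one with the phase $\la+\la'+\la''$. This phase is large as soon as one frequency is large, which makes it possible to solve \eqref{NLS} far below $L^2$. We first recall what is known when $Z$ is flat; see Table~1. Kenig, Ponce and Vega \cite{KPV} used the $X^{s,b}$ spaces of Bourgain \cite{B} to treat $\R$ and $\T$. The same method was applied to $\R^2$ by Colliander, Delort, Kenig and Staffilani \cite{CDKS}, and to $\T^2$ by Gr\"unrock \cite{G}. Bejenaru and Tao \cite{BT}, working with the nonlinearity $u^2$ on $\R$, showed that one can go lower by changing the norm away from the characteristic parabola. With norms of this kind, Kishimoto \cite{K09} solved \eqref{NLS} for $s\ge-1$ on $\R$ and for $s>-1$ on $\R^2$, and Liu \cite{L} reached $s>-\frac23$ on $\T$ and $\T^2$. In two dimensions the scaling exponent is $-1$.

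\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$Z$ & Standard $X^{s,b}$ spaces & Modified spaces\\ \hline
$\R$ & $s>-\frac34$ \cite{KPV} & $s\ge-1$ \cite{K09}\\ \hline
$\T$ & $s>-\frac12$ \cite{KPV} & $s>-\frac23$ \cite{L}\\ \hline
$\R^2$ & $s>-\frac34$ \cite{CDKS} & $s>-1$ \cite{K09}\\ \hline
$\T^2$ & $s>-\frac12$ \cite{G} & $s>-\frac23$ \cite{L}\\ \hline
$\Sp$ & $s>\frac14$ (from \cite{BGT,GP}) & $s>-\frac{13}{18}$ (Theorem~\ref{main})\\ \hline
\end{tabular}
\medskip
\caption{Local well-posedness of \eqref{NLS} in $H^s(Z)$.}
\end{table}

On a curved manifold the threshold may depend on the geometry. The cubic equation is well-posed on $\T^2$ for all $s>0$ \cite{B}, whereas Burq, G\'erard and Tzvetkov \cite{BGT} proved that the threshold for uniform well-posedness on $\Sp$ is $\frac14$. The loss is due to spherical harmonics which concentrate on a great circle. Quadratic equations on spheres were studied by G\'erard and Pierfelice \cite{GP}, who solved them for zonal data in $H^s(\mathbb S^4)$, $s>\frac12$. Their trilinear criterion, together with the bilinear Strichartz estimate of \cite{BGT}, gives well-posedness of \eqref{NLS} on $\Sp$ for $s>\frac14$. We know of no earlier well-posedness result for \eqref{NLS} on $\Sp$ at negative regularity.

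We prove that the threshold on the sphere is $-\frac{13}{18}$.

\begin{thm}\label{main}
Let $Z=\Sp$.

(I) Let $-\frac{13}{18}<s\le1$ and $r>0$. There are $T=T(s,r)>0$ and a Banach space $W^s_T\hookrightarrow C([-T,T];H^s)$ such that \eqref{NLS} has exactly one solution in $W^s_T$ whenever $\|u_0\|_{H^s}\le r$. On this ball the map $u_0\mapsto u\in W^s_T$ is Lipschitz, and it takes smooth data to smooth solutions.

(II) For every $0<t_0\le1$ there are smooth solutions $u_k$ on $[-1,1]\times\Sp$ such that
\[
\|u_k(0)\|_{H^s}\to0\quad\text{for all } s<-\tfrac{13}{18},\qquad \inf_k\Big|\int_{\Sp}u_k(t_0,x)\,dx\Big|>0 .
\]
Thus, for $s<-\frac{13}{18}$, the map $u_0\mapsto u(t_0)$ is discontinuous at the origin even as a map from $H^s$ to distributions.
\end{thm}

For $s>1$ well-posedness is classical, since $H^s$ is an algebra. The meaning of $\bar u^2$ for rough $u$ is given in Proposition~\ref{bil}. We do not decide whether \eqref{NLS} is well-posed at $s=-\frac{13}{18}$.

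The exponent has the following origin. Take spherical harmonics $f_1,f_2,f_3$ of degree comparable to $N$ and of $L^2$ norm $A$, the third eigenvalue being the sum of the other two. The first two create a forced wave of the form $N^{-2}\bar f_1\bar f_2$. Its interaction with the third does not oscillate in time, and it drives the mean of $u$ at a rate of order $N^{-2}|\int f_1f_2\bar f_3|$. For plane waves on $\T^2$ this rate is $A^3N^{-2}$, which equals one when $A=N^{2/3}$. On $\Sp$ the largest possible rate is $A^3N^{-2-1/6}$, which equals one when $A=N^{13/18}$. In contrast with the cubic equation, the decisive interaction is therefore weaker on the sphere than on the torus.

The factor $N^{-1/6}$ is obtained in Proposition~\ref{triple}. Its proof expands a fourfold product in two ways and uses positivity, an idea which Bernstein and Reznikov \cite{BR} applied to automorphic triple products with two factors fixed. The exponent $\frac16$ also occurs in Li's bound for trilinear oscillatory integrals \cite{Li}, and averages of triple products of eigenfunctions were studied by Wyman \cite{W}.

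To use this gain in (I) we modify $X^{s,b}$, in the spirit of \cite{BT,K09,L}. The gain is visible only for a single output degree and disappears when the degrees are summed in $\ell^2$. We therefore measure the forced waves in $\ell^{12/5}$ with respect to the degree, with a weight depending on the distance to the reflected parabola. For (II), the argument of \cite{BT} would need well-posedness at the endpoint. We replace it by the construction of an exact solution near an explicit approximate one.

Section~2 introduces the function spaces and deduces Theorem~\ref{main}~(I) from a bilinear estimate. Section~3 treats products of spherical harmonics, and Section~4 proves the bilinear estimate. Theorem~\ref{main}~(II) is proved in Section~5. The Appendix contains the proof of a lemma on orthogonal polynomials.

\section{Preliminaries}

We give $\Sp$ its rotation invariant probability measure and write $\|\cdot\|$ for the norm of $L^2(\Sp)$. Let $E_n$ be the space of spherical harmonics of degree $n\ge0$ and $\Pi_n$ the orthogonal projection onto it. On $E_n$ we have $-\Delta=\la_n:=n(n+1)$. The integral of a product of three spherical harmonics vanishes unless their degrees satisfy the triangle inequalities.

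For a function $u$ on $\R\times\Sp$, put $\ti u(\tau,n):=\Pi_n\int e^{-it\tau}u(t)\,dt\in E_n$. Mixed norms of $\ti u$ are those of the scalar function $\|\ti u(\tau,n)\|$, and we abbreviate
\[
\|u\|_{(q)}:=\|\ti u\|_{L^2_\tau\ell^q_n}.
\]
Functions of $(\tau,n)$ are identified with Fourier multipliers. With $\LR{\cdot}:=(1+|\cdot|^2)^{1/2}$, set
\[
\sigma:=\tau+\la_n,\quad \La:=\LR\sigma,\quad \rho:=(1+|\tau|+\la_n)^{1/2},\quad d:=1+\frac{|\tau-\la_n|}{\rho}.
\]
These weights satisfy
\begin{equation}\label{weights}
\LR n\le\rho,\qquad \La\le\rho^2\lec\LR n^2+\La,\qquad d\lec\rho,\qquad \La\sim\rho^2\ \text{ if }\tau>0 .
\end{equation}
The usual Bourgain norm is $\|u\|_{X^{s,b}}:=\|\LR n^s\La^bu\|_{(2)}$.

Fix $0<\eta\le10^{-3}$ and let
\[
a:=\tfrac{13}{18}-2\eta,\quad \beta:=\tfrac{13}{18}+\eta,\quad b:=\tfrac12+\tfrac\eta8,\quad \theta:=\tfrac52\eta,\quad p:=\tfrac{12}5 .
\]
The two relations which dictate this choice are
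\begin{equation}\label{crit}
2a+\beta-\tfrac{13}6=-3\eta,\qquad a-\beta=-3\eta .
\end{equation}
We define Banach spaces $W$ and $W^s$, $-a\le s\le\frac{21}{20}$, by
\begin{gather*}
\|u\|_W:=\|\mathbf 1_{\tau\le0}u\|_{X^{-a,b}}+\|\mathbf 1_{\tau>0}\,\rho^\beta d^{-5/12}u\|_{(p)}+\|\LR n^{-a}\ti u\|_{\ell^2_nL^1_\tau},\\
\|u\|_{W^s}:=\|\rho^{s+a}u\|_W .
\end{gather*}
The space of restrictions to $(-T,T)\times\Sp$, with the quotient norm, is denoted by $W^s_T$. Implicit constants may depend on $\eta$ and $s$.

\begin{lem}\label{emb}
For $-a\le s\le\frac{21}{20}$ we have $X^{s,7/5}\hookrightarrow W^s\hookrightarrow C_b(\R;H^s)$.
\end{lem}

\begin{proof}
The third term of the norm controls $\|\LR n^s\ti u\|_{\ell^2_nL^1_\tau}$, which gives the second embedding. By \eqref{weights}, $\rho^{s+a}\LR n^{-a}\lec\LR n^s\La^{(s+a)/2}$. Since $b+\frac{s+a}2<\frac75$, the $X^{s,7/5}$ norm controls the first term, and also the third by the Cauchy--Schwarz inequality. For $\tau>0$ we have
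\[
\rho^{s+a+\beta}\lec\LR n^s\La^{(\max\{s,0\}+a+\beta)/2}\le\LR n^s\La^{7/5},
\]
and the second term is controlled because $\ell^2\subset\ell^p$.
\end{proof}

Fix a real function $\psi\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$. For $0<T\le1$ put $R:=T^{-1/40}$. Given $F$, let $F^\flat:=\mathbf 1_{|\sigma|\le R}F$ and $v:=-\sigma^{-1}\mathbf 1_{|\sigma|>R}F$, and define
\[
\cI_TF:=-i\psi(t/T)\int_0^te^{i(t-t')\Delta}F^\flat(t')\,dt'+v-\psi(t)e^{it\Delta}v(0).
\]
Then $(i\p_t+\Delta)\cI_TF=F$ on $(-T,T)$ and $\cI_TF(0)=0$. As in \cite{K13}, the high modulation part $v$ carries no time cutoff, so we never have to localize elements of $W^s$ in time.

\begin{lem}\label{lin}
Let $-a\le s\le\frac{21}{20}$, $0<T\le1$ and $\gamma\in\{0,\theta\}$. Then
\[
\|\psi(t)e^{it\Delta}u_0\|_{W^s}\lec\|u_0\|_{H^s},\qquad
\|\cI_TF\|_{W^s}\lec T^{\gamma/80}\|\rho^\gamma\La^{-1}F\|_{W^s}.
\]
\end{lem}

\begin{proof}
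The first estimate follows from Lemma~\ref{emb}. On the Fourier support of $v$ we have $\rho\ge R^{1/2}$, so $v$ obeys the second bound. So does $\psi e^{it\Delta}v(0)$, since $\|v(0)\|_{H^s}\lec\|v\|_{W^s}$.

Let $g(t):=e^{-it\Delta}F^\flat(t)$. Both $g$ and $g'$ are bounded in $L^\infty_tH^s$ by $B:=CR^2\|\La^{-1}F\|_{W^s}$. Hence $\psi(t/T)\int_0^tg$ has norm $O(T^{1/2}B)$ in $H^1_tH^s$ and $O(T^{-1/2}B)$ in $H^2_tH^s$. By interpolation its norm in $H^{7/5}_tH^s$ is $O(T^{1/10}B)$. As $T^{1/10}R^2=T^{1/20}$, Lemma~\ref{emb} completes the proof.
\end{proof}

The following bilinear estimate is proved in Section~4.

\begin{prop}\label{bil}
For $u,v\in W$, the products $\overline{\Pi_{\le J}u}\cdot\overline{\Pi_{\le J}v}$ converge in the sense of distributions as $J\to\infty$. The limit, denoted by $\bar u\bar v$, satisfies
\begin{align}
\|\rho^\theta\La^{-1}(\bar u\bar v)\|_{W^s}&\lec\|u\|_{W^s}\|v\|_{W^s},\qquad -a\le s\le\tfrac{21}{20},\label{bil1}\\
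\|\La^{-1}(\bar u\bar v)\|_W&\lec\|\rho^{-\theta}u\|_W\|v\|_W .\label{bil2}
\end{align}
\end{prop}

By its definition this product is local in time, and it agrees with the usual product on $C_tL^2$. A solution of \eqref{NLS} is an element of $W^s_T$ which takes the value $u_0$ at $t=0$ and satisfies the equation in the sense of distributions on $(-T,T)\times\Sp$.

\begin{proof}[Proof of Theorem~\ref{main} (I)]
Choose $\eta$ so small that $s\ge-a$. By Lemma~\ref{lin} and \eqref{bil1},
\begin{equation}\label{contr}
\|\cI_T(\bar u\bar v)\|_{W^s}\le CT^{\theta/80}\|u\|_{W^s}\|v\|_{W^s}.
\end{equation}
If $T^{\theta/80}r$ is small, the map $u\mapsto\psi e^{it\Delta}u_0+\cI_T(\bar u^2)$ is therefore a contraction on a ball of radius $O(r)$ in $W^s$. Its fixed point solves \eqref{NLS} and is a Lipschitz function of $u_0$.

Let $u,v\in W^s_T$ be solutions with the same data, and let $U,V\in W^s$ be extensions of them. If $T'\le T$ and $Y\in W^s$ agrees with $u-v$ on $(-T',T')$, then uniqueness for the linear equation gives $u-v=\cI_{T'}((\bar U+\bar V)\bar Y)$ on that interval. Applying \eqref{contr} and taking the infimum over $Y$, we get
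\[
\|u-v\|_{W^s_{T'}}\le C(T')^{\theta/80}\big(\|U\|_{W^s}+\|V\|_{W^s}\big)\|u-v\|_{W^s_{T'}}.
\]
Hence $u=v$ near $t=0$. The norms are invariant under time translation, so the set of times at which $u=v$ is open as well as closed. Thus $u=v$.

Lastly, let $u\in W^s_T$, $T\le1$, be any solution with smooth data. On $(-T,T)$ it equals $\psi e^{it\Delta}u_0+\cI_1(\bar U^2)$, which lies in $W^{\min\{s+\theta,21/20\}}$ by Lemma~\ref{lin} and \eqref{bil1}. After finitely many steps we find $u\in C([-T,T];H^{21/20})$. In particular $u$ is bounded, and smoothness follows from the classical theory in $H^m$, $m>1$, and the inequality $\|\bar u^2\|_{H^m}\lec\|u\|_{L^\infty}\|u\|_{H^m}$.
\end{proof}

\section{Refined bilinear estimates for spherical harmonics}

Let $j\ge k\ge0$. Under rotations, $E_j\otimes E_k$ splits into one copy of $E_n$ for each $n\in I:=\{j-k,\dots,j+k\}$. Let $Q_n$ be the orthogonal projection onto that copy. By Schur's lemma there are constants $\kappa_n\ge0$ with
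\begin{equation}\label{schur}
\|\Pi_n(fg)\|=\kappa_n\|Q_n(f\otimes g)\|,\qquad f\in E_j,\ g\in E_k .
\end{equation}
Summing the squares over orthonormal bases and using the addition theorem, we find $\kappa_n^2=\frac12(2j+1)(2k+1)\int_{-1}^1P_jP_kP_n$, where $P_n$ is the Legendre polynomial. This vanishes unless $n=j-k+2m$ with an integer $0\le m\le k$. In that case Adams' formula \cite{A} reads
\[
\frac12\int_{-1}^1P_jP_kP_n=\frac{A_mA_{k-m}A_{j-k+m}}{(2j+2m+1)A_{j+m}},\qquad A_m:=4^{-m}\binom{2m}m\sim\LR m^{-1/2},
\]
and so
\begin{equation}\label{kappa}
\kappa_n^2\sim\LR j^{1/2}\LR k\big(\LR m\LR{k-m}\LR{j-k+m}\big)^{-1/2}.
\end{equation}

\begin{lem}\label{lq}
Let $f\in E_j$ and $g\in E_k$ be unit vectors, $j\ge k$, and put $c_n:=\|\Pi_n(fg)\|$. For every $\varepsilon>0$,
\[
\|c\|_{\ell^2}\lec\LR k^{1/4},\qquad \|c\|_{\ell^1}\lec_\varepsilon\LR k^{1/2+\varepsilon},\qquad \|c\|_{\ell^{p'}}\lec_\varepsilon\LR k^{7/24+\varepsilon},
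\]
where $p'=\frac{12}7$.
\end{lem}

\begin{proof}
The first bound is the bilinear eigenfunction estimate $\|fg\|\lec\LR k^{1/4}\|f\|\|g\|$ of \cite{BGT}. Since $(j-k+m+1)(k+1)\ge(j+1)(m+1)$, \eqref{kappa} gives $\kappa_n^2\lec\LR k^{3/2}\LR m^{-1}\LR{k-m}^{-1/2}$. Thus $\sum_n\kappa_n^2\lec\LR k\log(2+k)$, and the second bound follows from \eqref{schur} and the Cauchy--Schwarz inequality. H\"older's inequality $\|c\|_{\ell^{p'}}\le\|c\|_{\ell^1}^{1/6}\|c\|_{\ell^2}^{5/6}$ gives the third.
\end{proof}

A single component of the product is much smaller when the triangle with sides $j,k,n$ is close to a right triangle.

\begin{prop}\label{triple}
Let $j\ge k\ge0$ and $|\la_n-\la_j-\la_k|\le jk$. Then, for $f\in E_j$ and $g\in E_k$,
\[
\|\Pi_n(fg)\|\lec\LR j^{1/6}\LR k^{-1/3}\|f\|\|g\| .
\]
\end{prop}

The case $k=0$ is trivial, so we assume $k\ge1$. Put
\[
x_n:=\frac{\la_n-\la_j-\la_k}{2jk},\qquad \mu_n:=\frac{2n+1}{(2j+1)(2k+1)}.
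\]
Then $\mu$ is a probability measure on $I$, and we regard $x$ as a function on $I$. It increases from $-1-\frac1j$ to $1$, with $\mu_n\sim x_{n+1}-x_n=\frac{n+1}{jk}\lec\frac1k$. Let $I_0:=\{n\in I:|x_n|\le\frac34\}$. These facts and \eqref{kappa} show that, for $n\in I_0$ and $0\le r\le3$,
\begin{equation}\label{bulk}
\begin{gathered}
n\sim j,\qquad n-(j-k)\sim j+k-n\sim k,\qquad \mu\{|x-x_n|\le r\}\sim r+\tfrac1k,\\
\kappa_n\sim1\quad\text{if $j+k+n$ is even.}
\end{gathered}
\end{equation}

Let $y_l$, $0\le l\le2k$, be real polynomials in $x$ of degree $l$ which are orthonormal for $\mu$. They are Racah polynomials. For a function $y$ on $I$, write $\nabla y(n):=y(n)-y(n-1)$ and
\begin{gather*}
\cL y(n):=\frac{\alpha(n+1)\nabla y(n+1)-\alpha(n)\nabla y(n)}{2n+1},\\
\alpha(n):=\frac{(n^2-(j-k)^2)((j+k+1)^2-n^2)}{2n},
\end{gather*}
with $\alpha(0):=0$ if $j=k$. Since $\alpha(j-k)=\alpha(j+k+1)=0$, the operator $\cL$ is well defined and symmetric on $L^2(\mu)$. The next lemma is proved in the Appendix.

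\begin{lem}\label{racah}
We have $\cL y_l=-l(l+1)y_l$. Moreover, there is an absolute constant $0<c_0<1$ such that, for $1\le l\le c_0k$ and $n,n'\in I_0$,
\[
|y_l(x_n)|\lec1,\qquad |y_l(x_n)-y_l(x_{n'})|\lec l\,|x_n-x_{n'}| .
\]
\end{lem}

For unit vectors $f\in E_j$ and $g\in E_k$, define
\[
F_{f,g}(n):=\mu_n^{-1}\|Q_n(f\otimes g)\|^2,\qquad \gamma_l:=\int F_{f,g}\,y_l\,d\mu .
\]
Note that $F_{f,g}\ge0$ and $\int F_{f,g}\,d\mu=1$.

\begin{lem}\label{coeff}
(i) $\sum_l(2l+1)^{1/2}|\gamma_l|\le(2j+1)^{1/2}(2k+1)^{1/2}$.

(ii) For $t>0$ there is a probability measure $\pi_t$ on $SO(3)$ such that
\[
(1-t\cL)^{-1}F_{f,g}=\int F_{f,Rg}\,d\pi_t(R).
\]
\end{lem}

\begin{proof}
Let $J_1,J_2,J_3$ be the self-adjoint generators of rotations, so that $-\Delta=\sum J_i^2$. Expanding the Casimir operator of $E_j\otimes E_k$, we see that
\begin{equation}\label{Xi}
\Xi:=\frac1{jk}\sum_{i=1}^3J_i\otimes J_i=\sum_{n\in I}x_nQ_n .
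\end{equation}
Under conjugation by rotations, the Hermitian operators on $E_j$ split into irreducible real representations of dimensions $2l+1$, $0\le l\le2j$. Choose Hilbert--Schmidt orthonormal bases $(S^j_{l,r})_{|r|\le l}$ of these components, and likewise $(S^k_{l,r})$, in such a way that rotations act on the two bases of index $l$ by the same orthogonal matrices. The operators
\[
S_l:=\sum_{|r|\le l}S^j_{l,r}\otimes S^k_{l,r},\qquad 0\le l\le2k,
\]
form an orthogonal basis of the rotation invariant operators on $E_j\otimes E_k$, and $\operatorname{tr}S_l^2=2l+1$.

A product of $l$ generators has no component of index greater than $l$. Hence $\Xi^l$ is a combination of $S_0,\dots,S_l$. By \eqref{Xi}, the operators $y_l(\Xi)$ are mutually orthogonal, with $\operatorname{tr}y_l(\Xi)^2=(2j+1)(2k+1)$. By induction on $l$, each $y_l(\Xi)$ is thus a real multiple of $S_l$. As $\gamma_l=\langle y_l(\Xi)f\otimes g,f\otimes g\rangle$, we obtain
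\begin{equation}\label{gamma}
\gamma_l=\pm\Big(\frac{(2j+1)(2k+1)}{2l+1}\Big)^{1/2}\sum_{|r|\le l}\langle S^j_{l,r}f,f\rangle\langle S^k_{l,r}g,g\rangle,
\end{equation}
with a sign independent of $f,g$. Parseval's identity for the projection onto $f$ gives $\sum_{l,r}|\langle S^j_{l,r}f,f\rangle|^2=1$, and similarly for $g$. This proves (i).

For (ii), let $h_r$ be the heat kernel measure on $SO(3)$, which acts as $e^{-rl(l+1)}$ in the representation of dimension $2l+1$. Take $\pi_t:=\int_0^\infty e^{-r}h_{rt}\,dr$. Replacing $g$ by $Rg$ in \eqref{gamma} and integrating against $\pi_t$ multiplies $\gamma_l$ by $(1+tl(l+1))^{-1}$. By Lemma~\ref{racah}, this is the action of $(1-t\cL)^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{triple}]
We may assume that $f,g$ are unit vectors and $n\in I$. Write $F:=F_{f,g}$. The hypothesis says that $|x_n|\le\frac12$. By \eqref{schur} and \eqref{bulk}, it is enough to prove
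\begin{equation}\label{Fbound}
F(n)\lec(jk)^{1/3}.
\end{equation}
If $(jk)^{1/3}>c_0k/4$, this follows from $F(n)\le\mu_n^{-1}\lec k$. Assume the contrary.

For odd $m$ with $1\le m\le c_0k/4$, let
\[
\varphi_m(x):=\Big(\frac{\sin(m\arcsin\xi)}{m\xi}\Big)^4,\qquad \xi:=\frac{x-x_n}3 .
\]
This is a polynomial of degree $4(m-1)$. On $I$ it satisfies $\varphi_m\lec(1+m|x-x_n|)^{-4}$, and $\varphi_m\sim1$ where $|x-x_n|\le1/m$. Hence $\int\varphi_m\,d\mu\sim1/m$ by \eqref{bulk}. The probability measure $\nu_m$ proportional to $\varphi_m\mu$ therefore has the properties
\begin{equation}\label{nu}
\frac{d\nu_m}{d\mu}\lec\frac m{(1+m|x-x_n|)^4},\qquad \nu_m(\{n\})\sim\frac mk,\qquad \int|x-x_n|^{1/2}d\nu_m\lec m^{-1/2}.
\end{equation}

By orthogonality, $\int y_l\,d\nu_m=0$ for $l>c_0k$. For $1\le l\le c_0k$, Lemma~\ref{racah} gives $|y_l(x)-y_l(x_n)|\lec(l|x-x_n|)^{1/2}$ on $I_0$. Outside $I_0$ the density of $\nu_m$ is $O(m^{-3})$, while $\int|y_l|\,d\mu+|y_l(x_n)|\lec1$. Consequently
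\[
\Big|\int y_l\,d\nu_m-y_l(x_n)\Big|\lec\Big(\frac lm\Big)^{1/2},\qquad 0\le l\le c_0k .
\]
Since $F=\sum\gamma_ly_l$, Lemma~\ref{coeff}~(i) now yields
\[
\Big|\int F\,d\nu_m-\sum_{l\le c_0k}\gamma_ly_l(x_n)\Big|\lec\Big(\frac{jk}m\Big)^{1/2}.
\]
The sum on the left does not depend on $m$. Let $m_1\sim k$ be the largest admissible value of $m$. Using $F\ge0$, $\int F\,d\mu=1$ and \eqref{nu}, we get
\[
F(n)\lec\int F\,d\nu_{m_1}\le\int F\,d\nu_m+C\Big(\frac{jk}m\Big)^{1/2}\lec m+\Big(\frac{jk}m\Big)^{1/2}.
\]
The choice $m\sim(jk)^{1/3}$ gives \eqref{Fbound}.
\end{proof}

\section{Bilinear estimate for $s>-\frac{13}{18}$}

We work with the symmetric expression
\[
\cT(u_1,u_2,u_3):=\sum_{n_1,n_2,n_3}\int_{\tau_1+\tau_2+\tau_3=0}\Big|\int_{\Sp}\prod_{i=1}^3\ti u_i(\tau_i,n_i)\,dx\Big|\,d\tau_1d\tau_2 .
\]
In this section all degrees are $O(H)$, and $A\lep B$ means that $A\lec_\varepsilon H^\varepsilon B$ for every $\varepsilon>0$.

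\begin{lem}\label{blocks}
Suppose that $\ti u$ is supported where $\LR n\sim N_u$ and $\La\sim L_u$, and similarly for $v$ and $w$. Put $M:=\min\{N_u,N_v\}$.

(A) If, for each $\tau_w$, at most $K$ pairs $(n_u,n_v)$ contribute to $\cT(u,v,w)$, then
\[
\cT(u,v,w)\lep M^{7/24}\big(K\min\{L_u,L_v\}\big)^{1/2}\|u\|_{(2)}\|v\|_{(2)}\|w\|_{(p)}.
\]
One can always take $K\lep\max\{L_u,L_v\}$.

(B) If $K=\min\{N_u,N_w\}$, or if for each $\tau_w$ at most $K$ values of $n_u$ contribute, then
\[
\cT(u,v,w)\lep M^{7/24}(KL_u)^{1/2}\|u\|_{(2)}\|v\|_{(1)}\|w\|_{(p)}.
\]

(C) $\cT(u,v,w)\lep N_u^{1/2}\|\ti u\|_{L^1_\tau\ell^1_n}\|v\|_{(2)}\|w\|_{(2)}$.
\end{lem}

\begin{proof}
By the $\ell^{p'}$ bound of Lemma~\ref{lq}, the sum over $n_w$ of the integrand is
\begin{equation}\label{inner}
\lep M^{7/24}\|\ti u(\tau_u,n_u)\|\,\|\ti v(\tau_v,n_v)\|\,\|\ti w(\tau_w,\cdot)\|_{\ell^p}.
\end{equation}

In (A), for fixed $\tau_w$ the contributing $(\tau_u,n_u,n_v)$ form a set of measure $O(K\min\{L_u,L_v\})$. Apply the Cauchy--Schwarz inequality in these variables and then in $\tau_w$. For the last assertion, note that $\la_{n_u}+\la_{n_v}=\tau_w+O(\max\{L_u,L_v\})$. Each value of $4(\la_{n_u}+\la_{n_v})+2=(2n_u+1)^2+(2n_v+1)^2$ is taken $O(H^\varepsilon)$ times.

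In the first case of (B), the triangle inequality leaves $O(K)$ values of $n_u$ for each $n_v$. Apply the Cauchy--Schwarz inequality in $(\tau_u,n_u)$ with $(\tau_v,n_v)$ fixed, sum over $n_v$, and apply it again in $\tau_v$. In the second case, sum \eqref{inner} over $n_v$ first. Then apply the Cauchy--Schwarz inequality in $(\tau_u,n_u)$ with $\tau_w$ fixed, and finally in $\tau_w$.

For (C), fix $\tau_u,\tau_v,n_u$ and normalize the nonzero vectors $\ti v(\tau_v,n_v)$ and $\ti w(\tau_w,n_w)$. The absolute values of the triple integrals form a matrix in $(n_v,n_w)$. By the $\ell^1$ bound of Lemma~\ref{lq}, its row and column sums are $\lep N_u^{1/2}\|\ti u(\tau_u,n_u)\|$. Schur's test and the Cauchy--Schwarz inequality in $\tau_v$ give the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bil}]
We argue by duality. The pairing of $\bar u_1\bar u_2$ with a test function $u_3$ is bounded by a constant times $\cT(u_1,u_2,u_3)$. Decompose each $u_i$ sharply, according to the sign of $\tau$ and the dyadic sizes
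\[
\LR n\sim N_i,\qquad \La\sim L_i,\qquad \rho\sim H_i,\qquad d\sim D_i .
\]
Let $H:=\max H_i$. By the triangle inequalities, the two largest $H_i$ are comparable. For each $H$ the number of triples of blocks is at most a power of $\log(2H)$, up to a constant.

For fixed $\tau>0$, the degrees in a block lie in an interval of length $O(D_i)$. Indeed, this is trivial if $D_i\gec H_i$, and otherwise $\tau\sim\la_n\sim H_i^2$ and $|n-\sqrt\tau|\lec D_i$. With H\"older's inequality, we see that a block of a function in the unit ball of $W$ is of one of two types:
\begin{align*}
(\mathrm X)&\quad \tau\le0,\quad \|u_i\|_{(2)}\lec N_i^aL_i^{-1/2};\\
(\mathrm Y)&\quad \tau>0,\quad \|u_i\|_{(q)}\lec H_i^{-\beta}D_i^{1/q}\quad(q=1,2,p).
\end{align*}
We use three types of test blocks:
\begin{align*}
(\mathrm X^*)&\quad \|u_3\|_{(2)}\lec N_3^{-a}L_3^{-1/2},\quad\text{with either sign of }\tau;\\
(\mathrm Y^*)&\quad \tau>0,\quad \|u_3\|_{(2)}\lec H_3^{\beta-2}D_3^{-5/12},\quad \|u_3\|_{(1)}\lec H_3^{\beta-2};\\
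(\mathrm Z^*)&\quad \tau>0,\quad \|\ti u_3\|_{\ell^2_nL^\infty_\tau}\lec N_3^{-a}H_3^{-2}.
\end{align*}
Type $\mathrm X^*$ tests $\|F\|_{X^{-a,b-1}}$, up to a factor $L_3^{b-1/2}\lec H^{\eta/4}$. This norm controls the first and third terms of $\|\La^{-1}F\|_W$. Type $\mathrm Y^*$ tests the second term; its two bounds follow from $\|u_3\|_{(p')}\lec H_3^{\beta-2}D_3^{-5/12}$. Type $\mathrm Z^*$ tests the third term on $\tau>0$. For later use in (C), we record that
\begin{equation}\label{L1}
N_3^{1/2}\|\ti u_3\|_{L^1_\tau\ell^1_n}\lec
\begin{cases}N_3^{1-a}&\text{for types $\mathrm X^*$ and $\mathrm Z^*$,}\\ H_3^{\beta-1/2}&\text{for type $\mathrm Y^*$.}\end{cases}
\end{equation}

Two inputs of type X force $\tau_3\ge0$, and two inputs of type Y force $\tau_3<0$. Up to symmetry, only the five combinations treated below are needed. We claim that in each of them
\begin{equation}\label{claim}
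\cT:=\cT(u_1,u_2,u_3)\lep H^{-3\eta}.
\end{equation}
Since $\theta+\frac\eta4<3\eta$, the blocks can then be summed with an extra factor $H^\theta$. This gives \eqref{bil1} and \eqref{bil2}, because $H_3^{s+a+\theta}\lec H^\theta(H_1H_2)^{s+a}$ and $1\le H^\theta H_1^{-\theta}$. It also shows that $\cT(u,v,\phi)<\infty$ for $u,v\in W$ and Schwartz functions $\phi$, so the truncated products converge by dominated convergence. It remains to prove \eqref{claim}.

\case{Estimate for $(\mathrm X,\mathrm X,\mathrm Y^*)$}

Assume $N_1\ge N_2=:M$ and put $L:=\max\{L_1,L_2\}$.

If $H_3\ll H$, then $H_1\sim H_2\sim H$ and $|\tau_1|,|\tau_2|\le\tau_3\ll H^2$. Hence $L_1\sim L_2\sim H^2$, and (C) with $u=u_3$ gives
\[
\cT\lep H_3^{\beta-1/2}H^{2a-2}\le H^{2a+\beta-5/2}.
\]

Now let $H_3\sim H$, and let $c>0$ be a small absolute constant. If $L\ge cHM$, we use (B) with $v=u_3$, with $w$ the input of larger modulation, and with $K=M$. This gives
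\[
\cT\lep H^{7/24}M^{1/2}L^{-1/2}H^{2a+\beta-2}\lec H^{2a+\beta-2-5/24}.
\]
Both bounds are better than \eqref{claim}, by \eqref{crit}.

If $L<cHM$, then $N_1\sim H$ by \eqref{weights}. We repeat the proof of (A), with $w=u_3$ and $K\lep L$, replacing \eqref{inner} by other bounds. When $D_3\ge cM$, the $\ell^2$ bound of Lemma~\ref{lq} gives
\[
\cT\lep M^{1/4}(HM)^a\|u_3\|_{(2)}\lec H^{a+\beta-2}M^{a-1/6}.
\]
When $D_3<cM$, we have $|\la_{n_3}-\la_{n_1}-\la_{n_2}|\lec HD_3+L\lec cHM$. Thus Proposition~\ref{triple} applies to every nonzero term. (If $n_2=0$, then $n_3=n_1$ and its hypothesis holds automatically.) We get
\[
\cT\lep H^{1/6}M^{-1/3}(HM)^a\|u_3\|_{(1)}\lec H^{a+\beta-11/6}M^{a-1/3}.
\]
In both cases $\cT\lep H^{2a+\beta-13/6}=H^{-3\eta}$.

\case{Estimate for $(\mathrm X,\mathrm X,\mathrm Z^*)$}

If $H_3\ll H$, then again $L_1\sim L_2\sim H^2$, and (C) gives $\cT\lep N_3^{1-a}H^{2a-2}\lec H^{a-1}$. If $H_3\sim H$, sum over $n_3$ by the $\ell^2$ bound of Lemma~\ref{lq}, integrate in $\tau_1,\tau_2$, and sum over $|n_1-n_2|\lec N_3$. We find
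\[
\cT\lec H^{1/4}N_3\|\ti u_1\|_{\ell^2L^1}\|\ti u_2\|_{\ell^2L^1}\|\ti u_3\|_{\ell^2L^\infty}\lec H^{2a-7/4}N_3^{1-a}\lec H^{a-3/4}\le H^{-1/36}.
\]

\case{Estimate for $(\mathrm X,\mathrm Y,\mathrm X^*)$}

Put $M:=\min\{N_1,N_3\}$ and $L:=\max\{L_1,L_3\}$. By (A) with $w=u_2$,
\begin{equation}\label{XYX}
\cT\lep M^{7/24}(K/L)^{1/2}(H/M)^aH_2^{-\beta}D_2^{5/12}.
\end{equation}
If $L\gec H^2$, we take $K\lec MH_2$, which is allowed since $|n_1-n_3|\lec H_2$. Using $D_2\lec H_2$ and $\frac{17}{24}<a<\beta<\frac{19}{24}$, we obtain
\[
\cT\lep M^{19/24-a}H^{a-1}H_2^{11/12-\beta}\lec H^{17/24-\beta}\le H^{a-\beta}.
\]

If $L\ll H^2$, then $\max\{N_1,N_3\}\sim H$ by \eqref{weights}. Hence $\tau_2=\la_{n_1}+\la_{n_3}+O(L)\sim H^2$ and $H_2\sim H$. The triangle inequalities give $|\la_{n_1}+\la_{n_3}-\la_{n_2}|\lec HM$, so that $D_2\lec M+L/H$. For $L\le H$ we use $K\lep L$ and $D_2\lec M$. For $L>H$ we use $D_2\lec H$ and $K\lec ML/H$; indeed, once the degree of size $M$ is chosen, $O(L/H)$ values remain for the other one. In either case $(K/L)^{1/2}D_2^{5/12}\lep M^{5/12}$, and \eqref{XYX} becomes
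\[
\cT\lep M^{17/24-a}H^{a-\beta}\le H^{-3\eta}.
\]

\case{Estimate for $(\mathrm X,\mathrm Y,\mathrm Y^*)$}

If $H_3\sim H$, apply (B) with $(u,v,w)=(u_1,u_3,u_2)$ and $K\lec H_2$:
\[
\cT\lep H^{7/24}H_2^{1/2}H^aH^{\beta-2}H_2^{5/12-\beta}\le H^{a-19/24}\le H^{-5/72}.
\]

If $H_3\ll H$, then $H_1\sim H_2\sim H$. Since $|n_1-n_2|\lec H_3$, we have $\tau_2-\la_{n_2}=-(\tau_1+\la_{n_1})+O(HH_3)$, and so $D_2\lec H_3+L_1/H$.

Suppose $L_1\le HH_3$. For each $\tau_2$ the degree $n_2$, and with it $n_1$, lies in an interval of length $O(H_3)$. The second case of (B), with the same $(u,v,w)$, gives
\[
\cT\lep H_3^{7/24}H_3^{1/2}H^aH_3^{\beta-2}H^{-\beta}H_3^{5/12}=H_3^{\beta-19/24}H^{a-\beta}\le H^{-3\eta}.
\]
Suppose $L_1>HH_3$. Then $D_2\lec L_1/H$, and (C) with $u=u_3$ gives
\[
\cT\lep H_3^{\beta-1/2}\cdot H^aL_1^{-1/2}\cdot H^{-\beta}(L_1/H)^{1/2}\le H^{a-1}.
\]

\case{Estimate for $(\mathrm Y,\mathrm Y,\mathrm X^*)$}

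Assume $H_1\ge H_2$, so that $H_1\sim H$. If $H_2\ge H^{1/2}$, then (C) with $u=u_3$ gives
\[
\cT\lep H^{1-a}(HH_2)^{1/2-\beta}\le H^{7/4-a-3\beta/2}=H^{-1/18+\eta/2}.
\]
If $H_2<H^{1/2}$, then (B) with $(u,v,w)=(u_3,u_2,u_1)$ and $K\le N_3$ gives
\[
\cT\lep H_2^{7/24}N_3^{1/2-a}H_2^{1-\beta}H^{5/12-\beta}\le H^{17/16-3\beta/2}\le H^{-1/48}.
\]
As $\eta\le10^{-3}$, we have proved \eqref{claim} in all five cases.
\end{proof}

\section{Ill-posedness for $s<-\frac{13}{18}$}

In this section $N\to\infty$ along the sequence of pairs $(N,N')$ defined by
\[
(2N'+1)+(2N+1)\sqrt2=(1+\sqrt2)^{4k+1},\qquad k=1,2,\dots
\]
The first pair is $(14,20)$. We have $(2N'+1)^2-2(2N+1)^2=-1$, that is, $\la_{N'}=2\la_N$. Also, $N'$ is even, because $(1+\sqrt2)^4=17+12\sqrt2\equiv1\pmod4$. We first show that Proposition~\ref{triple} is sharp at these degrees.

\begin{lem}\label{lower}
For large $N$ there is a unit vector $f\in E_N$ with $\|\Pi_{N'}(f^2)\|\gec N^{-1/6}$.
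\end{lem}

\begin{proof}
We use the notation of Section~3 with $j=k=N$, so that $x_{N'}=0$. By polarization, \eqref{schur} and \eqref{bulk}, it suffices to find unit vectors $f,g\in E_N$ with $F_{f,g}(N')\gec N^{2/3}$.

We start from spin squeezed states (compare \cite{KU}). Let $(e_r)_{|r|\le N}$ be the standard orthonormal basis of $E_N$, for which
\[
J_3e_r=re_r,\qquad (J_1\pm iJ_2)e_r=(\la_N-r(r\pm1))^{1/2}e_{r\pm1}.
\]
Let $f_0$ be the normalization of $\sum_r\psi(N^{-1/3}r)e_r$. These formulas and the mean value theorem give $\|J_3f_0\|\lec N^{1/3}$ and $\|J_2f_0\|\lec N^{2/3}$. Applying rotations which permute the axes up to sign, we obtain unit vectors $f,g$ with
\[
\|J_2f\|+\|J_1g\|\lec N^{1/3},\qquad \|J_3f\|+\|J_3g\|\lec N^{2/3}.
\]
Each $J_i$ has norm $N$ on $E_N$. Hence, by \eqref{Xi}, $F:=F_{f,g}$ satisfies
\begin{equation}\label{moment}
\int|x|F\,d\mu\le\|\Xi(f\otimes g)\|\le C_1N^{-2/3}.
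\end{equation}

This places $F$ near $N'$, and we now average to reach $N'$ itself. Let $N^{-1}\ll t^{1/2}\le\frac14$ and $G:=(1-t\cL)^{-1}F$. By Lemma~\ref{coeff}~(ii), $G\ge0$ and $\int G\,d\mu=1$. Summing the identity $t\cL G=G-F$ against $\mu$ over the degrees less than $n$, we get $t\alpha(n)|\nabla G(n)|\le(2N+1)^2$. Since $\alpha\sim N^3$ on $I_0$, the function $G$ is Lipschitz in $x$ there, with constant $O(1/t)$. Averaging over $|x-x_n|\le t^{1/2}$ shows that $G(n)\lec t^{-1/2}$ when $|x_n|\le\frac12$. By \eqref{bulk}, at most half of the mass of $G\mu$ lies in $\{|x|\le2c_1t^{1/2}\}$, for a small absolute constant $c_1$. Therefore
\begin{equation}\label{spread}
\int|x|G\,d\mu\ge c_1t^{1/2}.
\end{equation}

As $\operatorname{tr}\Xi=0$, the function $x$ is a multiple of $y_1$, and so $\cL x=-2x$. It follows that $\cL|x|=-2|x|\le0$ at every $n\ne N'$. At $N'$ the definition gives $\mu_{N'}\cL|x|(N')\sim1$. From \eqref{moment} and \eqref{spread} we deduce
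\[
c_1t^{1/2}-C_1N^{-2/3}\le\int|x|(G-F)\,d\mu=t\int G\,\cL|x|\,d\mu\le CtG(N').
\]
Choosing $t$ with $c_1t^{1/2}=2C_1N^{-2/3}$, we find $G(N')\gec N^{2/3}$. By Lemma~\ref{coeff}~(ii), $F_{f,Rg}(N')\gec N^{2/3}$ for some rotation $R$.
\end{proof}

Fix $\eta=10^{-3}$. Let $0<\delta\le1$, $A:=\delta N^{13/18}$ and $\la:=\la_N$. With $f$ as in Lemma~\ref{lower}, put
\[
\phi_1:=Af,\qquad \phi_2:=A\frac{\Pi_{N'}(f^2)}{\|\Pi_{N'}(f^2)\|},\qquad w_{qr}:=\big((q+r)\la-\Delta\big)^{-1}(\phi_q\phi_r),
\]
where $q,r\in\{1,2\}$. Note that $-\Delta\phi_r=r\la\phi_r$. Our approximate solution is $z+w$, where
\[
z:=\psi(t)\sum_re^{-ir\la t}\phi_r,\qquad w:=-\psi(t)\sum_{q,r}e^{i(q+r)\la t}\,\overline{w_{qr}}.
\]
For $|t|\le1$ we have $(i\p_t+\Delta)z=0$ and $(i\p_t+\Delta)w=\bar z^2$. By Lemma~\ref{lq},
\begin{equation}\label{wL2}
\|w_{qr}\|\lec A^2N^{-7/4}=\delta^2N^{-11/36}.
\end{equation}

\begin{lem}\label{approx}
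For $\gamma\in\{0,\theta\}$ we have
\[
\|\rho^{-\theta}z\|_W\lec N^{-\eta/2},\qquad \|\rho^{-\gamma}w\|_W\lec N^{\eta-\gamma}\log N,\qquad \|\La^{-1}(\bar z\bar w)\|_W\lec\delta^3 .
\]
Moreover, for $0<t\le1$,
\begin{equation}\label{mean}
\Big|\int_{\Sp}\cI_1(\bar z\bar w)(t)\,dx\Big|\ge c\delta^3t-CN^{-1}.
\end{equation}
The constants do not depend on $\delta$, $N$ or $t$.
\end{lem}

\begin{proof}
Each of $z$, $w$, $\bar z\bar w$ is a sum of at most eight terms $\chi(t)e^{i\omega t}G(x)$, with $\chi\in\{\psi,\psi^2\}$ and $G$ of degree $O(N)$. Write $G_n:=\|\Pi_nG\|$, and let $\mathfrak m$ be one of the multipliers $1$, $\rho^{-\theta}$, $\La^{-1}$. The values of $\rho,\La,d$ at $(\tau,n)$ and at $(\omega,n)$ differ by a factor $O(\LR{\tau-\omega})$, and $\hat\chi$ decays rapidly. Hence
\begin{equation}\label{pure}
\begin{split}
\|\mathfrak m(\chi e^{i\omega t}G)\|_W\lec{}&\LR{\omega_+}^{-10}\|\mathfrak m\LR n^{-a}\La^bG_n\|_{\ell^2}\\
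&+\LR{\omega_-}^{-10}\|\mathfrak m\rho^\beta d^{-5/12}G_n\|_{\ell^p}+\|\mathfrak m\LR n^{-a}G_n\|_{\ell^2},
\end{split}
\end{equation}
where $\omega_\pm:=\max\{\pm\omega,0\}$ and the weights on the right are evaluated at $(\omega,n)$.

For $z$ we have $\omega\sim-N^2$, $\La=1$ and $\rho\sim N$. This gives $\|\rho^{-\theta}z\|_W\lec AN^{-a-\theta}\le N^{-\eta/2}$.

For $w$ we have $\omega=(q+r)\la$ and $\rho\sim N$. The first and third terms of \eqref{pure} are $O(N^{-\gamma})$ by \eqref{wL2}. In the second term, the degrees with $|\la_n-\omega|\le N^2$ satisfy $G_n\lec A^2N^{-13/6}$ by Proposition~\ref{triple}, and the sum of $d^{-5p/12}=d^{-1}$ over them is $O(\log N)$. For the other degrees $d\gec N$, and \eqref{wL2} applies. The second term is therefore
\[
\lec N^{\beta-\gamma}A^2\big(N^{-13/6}\log N+N^{-5/12-7/4}\big)\lec N^{\eta-\gamma}\log N.
\]

The terms of $\bar z\bar w$ have $G=-\bar\phi_{r'}w_{qr}$ and $\omega=(r'-q-r)\la$. For a unit vector $h\in E_n$ we have $|\int G\bar h|\le\|w_{qr}\|\|\phi_{r'}h\|$, so Lemma~\ref{lq} and \eqref{wL2} give
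\begin{equation}\label{Gn}
G_n\lec\delta^3N^{5/12}\LR n^{1/4}.
\end{equation}
Unless $(q,r,r')=(1,1,2)$, we have $\omega\in\{-\la,-2\la,-3\la\}$, and the second term of \eqref{pure} is negligible. If $n\le N/2$, then $|\omega+\la_n|\gec N^2$. If $n>N/2$, consecutive values of $\omega+\la_n$ differ by at least $N$. Hence
\[
\sum_{n\lec N}\LR n^{1/2-2a}\LR{\omega+\la_n}^{2b-2}\lec N^{4b-3}+N^{1/2-2a}(1+N^{4b-3})\lec N^{1/2-2a},
\]
and these terms contribute $O(\delta^3N^{2/3-a})=O(\delta^3)$ to $\|\La^{-1}(\bar z\bar w)\|_W$.

For $(q,r,r')=(1,1,2)$ we have $\omega=0$, and we claim that $G_n\lec\delta^3\LR n^{2/3}$. If $n>N/10$, this follows from \eqref{Gn}. If $n\le N/10$, every degree $m$ present in $\phi_2h$ satisfies $|m-N'|\le N/10$, hence $|\la_m-2\la|\le N^2$. Proposition~\ref{triple} and the $\ell^1$ bound of Lemma~\ref{lq} then give
\[
\Big|\int G\bar h\Big|\le\sum_m\|\Pi_mw_{11}\|\,\|\Pi_m(\phi_2h)\|\lec A^3N^{-13/6}\LR n^{2/3}=\delta^3\LR n^{2/3}.
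\]
At $\omega=0$ we have $\rho\sim d\sim\LR n$ and $\La\sim\LR n^2$. Thus, with $\mathfrak m=\La^{-1}$, all three sequences in \eqref{pure} are $O(\delta^3\LR n^{-1})$. This completes the bound for $\bar z\bar w$.

Finally, the mean of $\cI_1(\bar z\bar w)(t)$ is $-i\int_0^t\int_{\Sp}\bar z\bar w$. The term with $\omega=0$ has modulus $tA^3\|\Pi_{N'}(f^2)\|/(4\la)\gec\delta^3t$. The other terms are $O(N^{5/12-2})$ by \eqref{Gn}. This proves \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (II)]
Let $v_0:=2\cI_1(\bar z\bar w)$. If $v\in W$ satisfies
\begin{equation}\label{rem}
v=v_0+\cI_1\big(\bar w^2+2(\bar z+\bar w)\bar v+\bar v^2\big),
\end{equation}
then $u:=z+w+v$ solves \eqref{NLS} on $[-1,1]$ with the smooth datum $\phi_1+\phi_2+w(0)$. By Lemmas~\ref{lin} and \ref{approx} and by \eqref{bil2},
\begin{gather*}
\|v_0\|_W\le C_2\delta^3,\qquad \|\cI_1(\bar w^2)\|_W\lec N^{-\eta/2}\log^2N,\\
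\|\cI_1((\bar z+\bar w)\bar v)\|_W\lec N^{-\eta/2}\|v\|_W,\qquad \|\cI_1(\bar v\bar v')\|_W\lec\|v\|_W\|v'\|_W .
\end{gather*}
For small $\delta$ and $N\ge N(\delta)$, the right side of \eqref{rem} is thus a contraction on the ball $\|v\|_W\le2C_2\delta^3$. Its fixed point satisfies $\|v-v_0\|_W\le C\delta^6+o(1)$ as $N\to\infty$. The solution $u$ is smooth, by the last step in the proof of (I).

The mean of $z$ is zero, and that of $w$ tends to zero by \eqref{wL2}. From \eqref{mean} and Lemma~\ref{emb} we obtain
\[
\liminf_{N\to\infty}\Big|\int_{\Sp}u(t_0,x)\,dx\Big|\ge2c\delta^3t_0-C\delta^6,
\]
which is positive once $\delta=\delta(t_0)$ is fixed small enough. On the other hand, for $s<-\frac{13}{18}$,
\[
\|u(0)\|_{H^s}\lec N^{s+13/18}+N^{-11/36}\to0 .\qedhere
\]
\end{proof}

\appendix
\section{Proof of Lemma~\ref{racah}}

The identity $\cL y_l=-l(l+1)y_l$ is the classical difference equation for Racah polynomials. We include a short derivation. The case $l=0$ is clear, so let $l\ge1$ and $y(n):=\la_n^l$. Since $\la_{n-1}=\la_{-n}$, the difference $\nabla y$ is an odd polynomial in $n$, with leading term $2ln^{2l-1}$. Hence $\alpha\nabla y$ is an even polynomial with leading term $-ln^{2l+2}$. It follows that $\cL y$ is a polynomial in $n$ which is invariant under $n\mapsto-1-n$. It is thus a polynomial in $\la_n$, and its leading term is $-l(l+1)\la_n^l$. Therefore $\cL$ is triangular in the orthonormal basis $(y_l)$, with diagonal entries $-l(l+1)$. Being symmetric, it is diagonal.

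Now let $1\le l\le c_0k$ and $y(n):=y_l(x_n)$. Since $c_0$ is small, $k$ is large and $I_0$ consists of $\sim k$ consecutive integers. By \eqref{bulk}, on $I_0$ we have $\alpha(n)\sim jk^2$ and $\alpha(n+1)/\alpha(n)=1+O(1/k)$. Put
\[
\omega_n^2:=\frac{l(l+1)(2n+1)}{\alpha(n)}\sim\frac{l^2}{k^2},
\]
and choose $c_0$ so that $\omega_n^2\le1$ on $I_0$. The discrete energy
\[
\mathcal E_n:=\nabla y(n)^2-\omega_n^2y(n)\nabla y(n)+\omega_n^2y(n)^2
\]
is then comparable to $\nabla y(n)^2+\omega_n^2y(n)^2$. With $\zeta:=\nabla y(n)-\omega_n^2y(n)$, direct substitution gives
\begin{align*}
\mathcal E_n&=\zeta^2+\omega_n^2y(n)\zeta+\omega_n^2y(n)^2,\\
\mathcal E_{n+1}&=\nabla y(n+1)^2+\omega_{n+1}^2y(n)\nabla y(n+1)+\omega_{n+1}^2y(n)^2 .
\end{align*}
The difference equation says that $\alpha(n+1)\nabla y(n+1)=\alpha(n)\zeta$. Hence $\mathcal E_{n+1}=(1+O(1/k))\mathcal E_n$, and all the $\mathcal E_n$ with $n\in I_0$ are comparable to each other.

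The normalization of $y$ gives $\sum_{I_0}y(n)^2\lec k$. Summation by parts gives
\[
\sum_{n\in I}\alpha(n)\nabla y(n)^2=l(l+1)(2j+1)(2k+1),
\]
so that $\sum_{I_0}\nabla y(n)^2\lec l^2/k$. Thus $\sum_{I_0}\mathcal E_n\lec l^2/k$, and $\mathcal E_n\lec l^2/k^2$ for every $n\in I_0$. This means that $|y(n)|\lec1$ and $|\nabla y(n)|\lec l/k$ on $I_0$. Since consecutive values of $x$ on $I_0$ differ by $\sim1/k$, the lemma follows. \qed

\end{document}
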